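\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\capa}{{\rm cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{guess}[theorem]{Conjecture}

\begin{document}

\title[Straight flows and the bounded isometry conjecture]{A short proof of the bounded isometry conjecture for the Kodaira-Thurston manifold and linear tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han proved the bounded isometry conjecture of Lalonde and Polterovich for the standard Kodaira-Thurston manifold and for linear symplectic $4$-tori. We deduce both results from one short lemma about Hamiltonian flows with straight orbits. The only rigidity theorem used is the energy-capacity inequality in $\R^{2n}$. The method also settles all linear forms on the Kodaira-Thurston manifold, which Han left open.
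\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $\rho$ denote the Hofer norm on the group $\Ham(M,\omega)$ of a closed symplectic manifold. A symplectomorphism $\phi$ acts on this group by conjugation, and
$$r(\phi):=\sup\,\{\,\rho([\phi,f]) \mid f\in\Ham(M,\omega)\},\qquad [\phi,f]:=\phi f\phi^{-1}f^{-1},$$
measures how far this action moves points.

\begin{definition}
We call $\phi$ bounded when $r(\phi)$ is finite, and write $BI_0(M,\omega)$ for the set of bounded elements of the identity component $\Symp_0(M,\omega)$.
\end{definition}

Since $[g\phi,f]=g\,[\phi,f]\,(fg^{-1}f^{-1})$ and $\rho$ is a conjugation invariant norm,
\begin{equation}\label{triangle}
r(g\phi)\leqslant r(\phi)+2\rho(g)\qquad\text{for } g\in\Ham(M,\omega).
\end{equation}
In particular Hamiltonian diffeomorphisms are bounded. Lalonde and Polterovich \cite{LP} predicted that nothing else in $\Symp_0(M,\omega)$ is.

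\begin{guess}[Bounded isometry conjecture]
Every closed symplectic manifold satisfies $BI_0(M,\omega)=\Ham(M,\omega)$.
\end{guess}

They verified this for products of surfaces of positive genus. Further cases are due to Lalonde and Pestieau \cite{LPe}, Campos-Apanco and Pedroza \cite{CP}, and Pedroza \cite{Pe}. This note gives a simpler proof of the following two theorems of Han.

\begin{theorem}\label{kt}
The conjecture is true for the Kodaira-Thurston manifold with the form $\omega=ds\wedge dt+dx\wedge dy$.
\end{theorem}

\begin{theorem}\label{torus}
The conjecture is true for $\mathbb T^{2n}=\R^{2n}/\Z^{2n}$ with any symplectic form $\sum_{i<j}a_{ij}\,dx_i\wedge dx_j$ having constant coefficients.
\end{theorem}

Theorem \ref{kt} and the case $n=2$ of Theorem \ref{torus} are the main results of \cite{Han}. Tori of all dimensions are treated in \cite{Han2}, where a stronger statement is proved for the spectral norm. The argument of \cite{Han} starts by computing the flux subgroup, using theorems of Lalonde-McDuff-Polterovich and Gottlieb, and it takes the uniqueness of admissible lifts from Floer theory. Theorem \ref{kt} then splits into four cases. Three use the Lagrangian criterion of \cite{LP}, and the fourth needs its own construction. For the torus, Han uses spectral invariants.

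We do not need the flux subgroup, Floer theory, the Lagrangian criterion or a division into cases. Our proof rests on Lemma \ref{velocity}: \emph{if translation by $v$ is bounded and the flow of $H$ on the universal cover moves each point at constant velocity, then $dH$ takes a common value on $B$ and $B+v$ for every ball $B$ of large capacity.} Testing this on a sine function gives Theorem \ref{torus}, and one more test function gives Theorem \ref{kt}.

Several ingredients are borrowed. Applying the energy-capacity inequality to long thin balls in the universal cover is the method of \cite{LP}. Py \cite{Py} avoids Floer theory in that method by using that an admissible lift cannot displace a set of infinite capacity, and we do the same. The translations come from \cite{Han}, and our test functions are modelled on the Hamiltonians used there for the torus and in Case 3B. What we add is the comparison of velocities, which treats all translations at once.

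The same comparison answers Question 8.1 of \cite{Han}. To our knowledge this result is new.

\begin{theorem}\label{linear}
The conjecture is true for the Kodaira-Thurston manifold with any linear symplectic form.
\end{theorem}

\noindent\textbf{Organization of the paper:} Section \ref{translations} reduces the problem to translations, and Sections \ref{lift} and \ref{straight} establish Lemma \ref{velocity}. Theorems \ref{kt} and \ref{torus} follow in Section \ref{proofs}. Section \ref{seclinear} defines the linear forms and proves Theorem \ref{linear}; the first two theorems do not depend on it.

\section{The manifolds and their translations}\label{translations}

The Kodaira-Thurston manifold is the quotient of $(\R^4,\,ds\wedge dt+dx\wedge dy)$ by the group $G$ of maps
\begin{equation}\label{deck}
(s,t,x,y)\mapsto(s+m,\ t+j,\ x+k+my,\ y+\ell),\qquad m,j,k,\ell\in\Z.
\end{equation}
So both of our manifolds are closed quotients $M=\R^{2n}/G$, where the deck group $G$ preserves a constant symplectic form $\omega$. Both have the following two properties, which are all that we assume until the end of Section \ref{straight}.
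\begin{enumerate}
\item[(a)] For each $\sigma\ne id$ in $G$ there is a linear function $p$ with $p\circ\sigma=p+1$.
\item[(b)] Each class in $H^1(M,\R)$ equals $[\iota(v)\omega]$ for some $G$-invariant constant vector field $v$.
\end{enumerate}
For the torus these are clear. For the group (\ref{deck}), property (a) holds with $p=s/m$, $t/j$ or $y/\ell$, or with $p=x/k$ if $m=j=\ell=0$. The unit translation in $x$ is a commutator of the generators in the $s$ and $y$ directions, so $H^1(M,\R)={\rm Hom}(G,\R)$ is spanned by $dt$, $-ds$ and $dy$. These forms are dual to the invariant fields $\partial_s$, $\partial_t$ and $\partial_x$, which gives (b).

For $v$ as in (b), the map $z\mapsto z+v$ descends to an element $\phi_v\in\Symp_0(M,\omega)$, which we call a \emph{translation}.

The flux of a symplectic isotopy generated by vector fields $\xi_u$ is $\int_0^1[\iota(\xi_u)\omega]\,du$. It is additive under composition, and an isotopy from the identity with zero flux ends in $\Ham(M,\omega)$; see \cite[Chapter 10]{MS}.

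\bigskip

\noindent\textbf{Observation A.} If the identity is the only bounded translation, then $BI_0(M,\omega)=\Ham(M,\omega)$.

\medskip

Indeed, let $\phi\in BI_0(M,\omega)$ and join $id$ to $\phi$ by a symplectic isotopy. By (b), it has the same flux as $\{\phi_{uv}\}_{0\leqslant u\leqslant1}$ for some $v$. Hence $\phi_v=g\phi$ with $g$ Hamiltonian. By (\ref{triangle}), $\phi_v$ is bounded, so $\phi_v=id$ and $\phi=g^{-1}$.

\section{The Hofer norm and the admissible lift}\label{lift}

The Hamiltonian vector field of $H$ is defined by $\iota(\xi_H)\omega=dH$. For a time-dependent Hamiltonian $F$ put $\|F\|:=\int_0^1(\max F_u-\min F_u)\,du$. The Hofer norm $\rho(g)$ is the infimum of $\|F\|$ over all $F$ with time-$1$ map $g$. We identify functions on $M$ with $G$-invariant functions on $\R^{2n}$.

By a \emph{ball} we mean a set $B=\{\sum(p_i^2+q_i^2)\leqslant R^2\}$, where $(p,q)$ is any system of linear Darboux coordinates on $(\R^{2n},\omega)$. Its capacity is $\capa(B):=\pi R^2$. We use the following weak form of the energy-capacity inequality.

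\begin{theorem}[Hofer \cite{Ho}, Lalonde-McDuff \cite{LM}]\label{ec}
If the time-$1$ map of a compactly supported Hamiltonian $F$ on $\R^{2n}$ displaces a ball $B$ from itself, then $\capa(B)\leqslant2\|F\|$.
\end{theorem}

\noindent\textbf{Observation B.} If $p_1,\dots,p_k$ are independent Poisson commuting linear functions and $\ep>0$, then $\{|p_1|<\ep,\dots,|p_k|<\ep\}$ contains balls of every capacity.

\medskip

To see this, complete the $p_i$ to linear Darboux coordinates $(p,q)$ and pass to the coordinates $(p/\delta,\delta q)$ with $\delta$ small.

\begin{lemma}\label{meet}
Let $T$ be a lift to $\R^{2n}$ of $\phi\in BI_0(M,\omega)$, and let $B$ be a ball with $\capa(B)>2r(\phi)$. Let $\widetilde f_\tau$ be the Hamiltonian flow on $\R^{2n}$ of a function $H\in C^\infty(M)$. Then for each $\tau>0$ there are $z,z'\in B$ with $\widetilde f_\tau(Tz)=T\widetilde f_\tau(z')$.
\end{lemma}

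\begin{proof}
Let $F$ generate $g\in\Ham(M,\omega)$, with each $F_u$ of mean zero. The time-$1$ map $\widetilde g$ of $F$ on $\R^{2n}$ is called an admissible lift of $g$. We claim that
\begin{equation}\label{bound}
\capa(B')\leqslant2\|F\|\quad\text{for every ball $B'$ displaced by $\widetilde g$.}
\end{equation}
Multiply $F$ by a compactly supported function $\R^{2n}\to[0,1]$ that equals $1$ near the trajectories of $B'$ up to time $1$. This does not change the motion of $B'$. It does not increase $\|F\|$, because $\min F_u\leqslant0\leqslant\max F_u$. So Theorem \ref{ec} gives (\ref{bound}).

By (a), a nontrivial element of $G$ displaces a slab $\{|p|<1/2\}$, and hence balls of every capacity. So (\ref{bound}) shows that the only admissible lift of the identity is the identity. Consequently $\widetilde g$ depends only on $g$, and we may replace $\|F\|$ by $\rho(g)$ in (\ref{bound}).

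Now let $f_\tau$ be the flow of $H$ on $M$, and consider the Hamiltonian isotopy
$$g_\tau:=f_\tau^{-1}\phi^{-1}f_\tau\phi=[\phi,\ \phi^{-1}f_\tau^{-1}\phi].$$
Its lift starting at the identity is $\widetilde g_\tau=\widetilde f_\tau^{-1}T^{-1}\widetilde f_\tau T$. Since $2\rho(g_\tau)\leqslant2r(\phi)<\capa(B)$, this map sends some $z\in B$ to a point $z'\in B$.
\end{proof}

\section{Straight flows}\label{straight}

Call $H\in C^\infty(M)$ \emph{straight} if, locally on $\R^{2n}$, it is a function of Poisson commuting linear functions. The flow of $H$ conserves these linear functions, and their values determine $\xi_H$. Thus $\xi_H$ is constant along each orbit, and
$$\widetilde f_\tau(z)=z+\tau\,\xi_H(z).$$

\begin{lemma}\label{velocity}
Let $\phi_v$ be a bounded translation, let $H$ be straight, and let $B$ be a ball with $\capa(B)>2r(\phi_v)$. Then $dH(z+v)=dH(z')$ for some $z,z'\in B$.
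\end{lemma}

\begin{proof}
For each $\tau>0$, Lemma \ref{meet} with $Tz=z+v$ provides $z,z'\in B$ such that
$$z+\tau\,\xi_H(z+v)=z'+\tau\,\xi_H(z').$$
Hence the minimum of $|\xi_H(z+v)-\xi_H(z')|$ on the compact set $B\times B$ is at most ${\rm diam}(B)/\tau$. As $\tau$ is arbitrary, this minimum is zero.
\end{proof}

\begin{cor}\label{angle}
Let $p\neq0$ be a linear function which is $G$-invariant modulo $\Z$. If $\phi_v$ is bounded, then $p(v)\in\Z$.
\end{cor}

\begin{proof}
Apply Lemma \ref{velocity} to $H=\sin2\pi p$ and a ball in $\{|p|<\ep\}$, which Observation B supplies. We get
$$\cos2\pi\big(p(z)+p(v)\big)=\cos2\pi p(z')\quad\text{with } |p(z)|,\,|p(z')|<\ep.$$
Letting $\ep\to0$ gives $\cos2\pi p(v)=1$.
\end{proof}

\section{Proofs of Theorems \ref{kt} and \ref{torus}}\label{proofs}

By Observation A, we have to show that a bounded translation $\phi_v$ is the identity.

\bigskip

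\noindent\textbf{Proof of Theorem \ref{kt}.} Invariance under (\ref{deck}) means that $v=(v_s,v_t,v_x,0)$. Corollary \ref{angle} with $p=t$ gives $v_t\in\Z$.

Choose a smooth $\chi:\R\to[0,1]$, supported in $(-\frac12,\frac12)$, with $\chi^{-1}(1)=\{0\}$. Define
$$H:=\chi(s-m)\,\sin2\pi(x-my)\quad\text{on the slab } |s-m|\leqslant\tfrac12,\quad m\in\Z.$$
This function is smooth and invariant under (\ref{deck}). It is straight because $s$ and $x-my$ Poisson commute. For small $\ep$, apply Lemma \ref{velocity} to a ball in $\{|s|<\ep,\ |x|<\ep\}$. We obtain points $z=(s,t,x,y)$ and $z'=(s',t',x',y')$ of this set with $dH(z+v)=dH(z')$.

We have $\partial_yH=0$ and $\partial_xH\ne0$ at $z'$, hence also at $z+v$. But $\partial_yH=-m\,\partial_xH$ on the $m$-th slab, so $z+v$ lies in the slab $m=0$. Equality of the $x$-derivatives now reads
$$\chi(s+v_s)\cos2\pi(x+v_x)=\chi(s')\cos2\pi x'.$$
Letting $\ep\to0$ gives $\chi(v_s)\cos2\pi v_x=1$. Therefore $v_s=0$ and $v_x\in\Z$, and $\phi_v=id$. \qed

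\bigskip

\noindent\textbf{Proof of Theorem \ref{torus}.} Corollary \ref{angle}, applied to each coordinate $x_i$, gives $v\in\Z^{2n}$. Thus $\phi_v=id$. \qed

\begin{rmk}\rm
The flux subgroup $\Gamma$ comes out as a consequence. The class $[\iota(v)\omega]$ lies in $\Gamma$ exactly when $\phi_v$ is Hamiltonian, and we now know that this means $\phi_v=id$. For the Kodaira-Thurston manifold this recovers the formula $\Gamma=\Z\langle ds,dy\rangle$ of \cite{Han}.
\end{rmk}

\section{Linear forms on the Kodaira-Thurston manifold}\label{seclinear}

The form $\gamma=dx-s\,dy$ is invariant under (\ref{deck}). The linear symplectic forms of \cite{Han} are
$$\omega=\gamma\wedge(a\,ds+b\,dy)+(e\,ds+f\,dy)\wedge dt,\qquad D:=be-af\ne0,$$
with real constants $a,b,e,f$. For these we use Hamiltonians whose relevant orbits stay straight for a long but finite time.

\bigskip

\noindent\textbf{Proof of Theorem \ref{linear}.}

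\smallskip

\noindent\textbf{Step 1: Darboux coordinates.} Put $S=es+fy$ and $Y=as+by$. Then $dS\wedge dY=D\,ds\wedge dy$, so $S\,dY/D-s\,dy=dQ$ for some function $Q(s,y)$. Put $X=x+Q$. Then $(S,t,X,Y)$ are global coordinates on $\R^4$, we have $dX=\gamma+S\,dY/D$, and
$$\omega=dS\wedge dt+dX\wedge dY.$$
Because $\gamma$ is invariant, the map (\ref{deck}) takes the form
\begin{equation}\label{deck2}
(S,t,X,Y)\mapsto(S+\mu,\ t+j,\ X+\kappa+\mu Y/D,\ Y+\lambda).
\end{equation}
Here $(\mu,\lambda)=(em+f\ell,\,am+b\ell)$ runs through a lattice $\Lambda\subset\R^2$, and $\kappa$ is a constant which equals $k$ when $\mu=\lambda=0$.

We may arrange that
\begin{equation}\label{integer}
\kappa\in\Z\quad\text{whenever}\quad\mu=0.
\end{equation}
Indeed, $\Lambda\cap\{\mu=0\}=\Z\cdot(0,\lambda_0)$ for some $\lambda_0$. If $\lambda_0=0$, then (\ref{integer}) already holds. Otherwise pick an element of $G$ with $(\mu,\lambda)=(0,\lambda_0)$, say with $\kappa=\kappa_0$, and replace $X$ by $X-\kappa_0Y/\lambda_0$. This achieves (\ref{integer}) and keeps the shape of $\omega$ and of (\ref{deck2}).

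In the new coordinates, properties (a) and (b) hold for the same reasons as in Section \ref{translations}. So it suffices to show that a bounded translation $\phi_v$, with $v=(v_S,v_t,v_X,0)$, is the identity. The functions $s,t,y$ are still linear, so Corollary \ref{angle} gives $v_t\in\Z$ and $(v_S,0)\in\Lambda$. Composing with an element of $G$, we find a lift of $\phi_v$ of the form
$$T(S,t,X,Y)=(S,\ t,\ X+\beta+cY,\ Y).$$
It remains to prove that $c=0$ and $\beta\in\Z$.

\medskip

\noindent\textbf{Step 2: The Hamiltonian.} Fix $R>0$ with $\pi R^2>2r(\phi_v)$, and let $\ep,\tau>0$. For $\delta>0$ consider the ball and the open set
\begin{align*}
B&:=\{(S/\delta)^2+(\delta t)^2+(X/\ep)^2+(\ep Y)^2\leqslant R^2\},\\
N&:=\{|S|<2R\delta,\ |Y|<R/\ep+\tau+1\}.
\end{align*}
Since $\Lambda$ is discrete, we can take $\delta$ so small that every $\sigma\in G$ with $\sigma(N)\cap N\ne\emptyset$ has $\mu=0$. By (\ref{integer}), the function $h=\frac1{2\pi}\sin2\pi X$ then descends from $N$ to the image of $N$ in $M$.

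At time $u$, the flow of $h$ replaces $Y$ by $Y-u\cos2\pi X$ and fixes the other coordinates. So the trajectories of $B\cup T(B)$ for $0\leqslant u\leqslant\tau$ fill a compact set $K\subset N$. Multiply $h$ by a cutoff function on $M$ that is supported in the image of $N$ and equals $1$ near the image of $K$. The result is a function $H\in C^\infty(M)$ which agrees with $h$ near $K$.

\medskip

\noindent\textbf{Step 3: Comparing velocities.} Lemma \ref{meet} gives $z,z'\in B$ with $\widetilde f_\tau(Tz)=T\widetilde f_\tau(z')$. Let $(X,Y)$ and $(X',Y')$ be the last two coordinates of $z$ and $z'$. Then
\begin{align*}
X+cY&=X'+cY'-c\,\tau\cos2\pi X',\\
Y-\tau\cos2\pi(X+\beta+cY)&=Y'-\tau\cos2\pi X'.
\end{align*}
The bounds $|X|,|X'|\leqslant R\ep$ and $|Y|,|Y'|\leqslant R/\ep$ involve neither $\tau$ nor $\delta$. Take $\ep<1/(8R)$, so that $\cos2\pi X'>1/2$. Letting $\tau\to\infty$ in the first equation gives $c=0$. The second equation then gives
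$$|\cos2\pi(X+\beta)-\cos2\pi X'|\leqslant\frac{2R}{\ep\tau}.$$
Taking $\tau=\ep^{-2}$ and letting $\ep\to0$, we obtain $\cos2\pi\beta=1$. Hence $T\in G$ and $\phi_v=id$. \qed

\end{document}
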